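# UNIQUELY ERGODIC ANALYTIC DIFFEOMORPHISMS OF $\mathbb{T}^2$ FROM ONE SKEW PRODUCT

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $\mathcal A_\alpha$ be the class of the rotation $R_\alpha(x,y)=(x+\alpha,y)$ under analytic area-preserving conjugation on $\mathbb T^2$. M. Saprykina proved that, for generic $\alpha$, uniquely ergodic diffeomorphisms are dense in the closure of $\mathcal A_\alpha$. We give a short proof, with no inductive construction and no quantitative equidistribution estimate. We fix one explicit skew product, evaluate its Birkhoff averages at rational $\alpha$, and apply Baire's theorem on the real line. We also prove the companion theorem on minimal non-ergodic diffeomorphisms.

## Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\mathrm{Diff}(\mathbb T^2)$ be the space of real-analytic diffeomorphisms of $\mathbb T^2$ homotopic to the identity, with the inductive limit topology (see Section 1.1). For a real number $\alpha$, denote by $\mathcal A_\alpha$ the set of maps $T^{-1}\circ R_\alpha\circ T$, where $R_\alpha(x,y)=(x+\alpha,y)$ and $T$ is an analytic area-preserving diffeomorphism. A set is called *generic* if it is a dense $G_\delta$. Our purpose is to give a simple proof of the main result of [S].

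**Theorem A.** *There is a generic set of $\alpha\in\mathbb R$ for which uniquely ergodic diffeomorphisms are dense in $\overline{\mathcal A_\alpha}$.*

The examples will all be conjugates of
$$(x,y)\mapsto\Big(x+\alpha,\ y+\sum_{n\ge1}\frac{\cos 2\pi nx}{n!}\Big).$$
When $\alpha=p/q$, the $q$-th iterate of this map rotates each vertical circle, and the angle is irrational on all but countably many circles. Thus the Birkhoff averages of any character depending on $y$ tend to zero almost everywhere. Having arbitrarily small averages in $L^1$ is a $G_\delta$ condition on $\alpha$, so it holds generically. At irrational $\alpha$, it forces unique ergodicity.

We also prove the second result of [S], which is not needed for Theorem A.

**Theorem B.** *There is a generic set of $\alpha\in\mathbb R$ for which the minimal diffeomorphisms that are not ergodic for Lebesgue measure are dense in $\overline{\mathcal A_\alpha}$.*

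Let us compare the argument with earlier ones. The proof in [S] adapts the method of D. Anosov and A. Katok [AK]. It constructs the conjugacies and $\alpha$ by induction, estimates oscillatory integrals along the invariant curves of each approximation, and carries the convergence of Birkhoff sums through to the limit. Later analytic versions of the method, such as [FK] and [BK], have wider scope and also build successive conjugacies. In the smooth category, A. Fathi and M. Herman [FH] replace the induction by Baire's theorem in a space of maps. One must then still construct conjugacies that almost equidistribute the orbits.

The shortest route to Theorem A that we know from the literature goes through cocycles. H. Furstenberg [Fu] showed that, for irrational $\alpha$, the map $(x+\alpha,y+\varphi(x))$ is uniquely ergodic exactly when none of the functions $e^{2\pi il\varphi}$, $l\neq0$, is a measurable multiplicative coboundary. A criterion of Katok [K], recalled in the introduction of [KLR], excludes such coboundaries for analytic $\varphi$ when $\operatorname{dist}(q\alpha,\mathbb Z)/|\hat\varphi(q)|\to0$ along a sequence of denominators of $\alpha$. This requires control of the distribution of long Birkhoff sums over the irrational rotation. Other analytic ergodic cocycles were constructed by D. Volný [V].

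Theorem 1.1 below follows from the criteria of Furstenberg and Katok, so our contribution is its proof. That proof uses neither criterion and does not consider measurable coboundaries. The only Birkhoff sum it evaluates is a geometric progression at a rational parameter. Unlike Katok's criterion, it gives no explicit arithmetic condition on $\alpha$.

Several of the ideas are borrowed. Expressing unique ergodicity as a $G_\delta$ condition on Birkhoff averages comes from [FH]. Passing from rational to generic parameters by category is familiar from polygonal billiards [ZK], [KMS]. The category of the set of $\alpha$ for which a fixed function is an additive coboundary is studied in [B] and [BMM]. The example for Theorem B is of Furstenberg's type, and the argument with minimal sets is classical [Fu], [KH]. Obtaining density by discarding finitely many harmonics follows [S]. All the steps needed for Theorems A and B are proved below.

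## 1. Notation and outline of the proof

**1.1. The topology.** We identify maps of the torus with their lifts. Put $A^r=\{(x,y)\in\mathbb C^2:|\mathrm{Im}\,x|,|\mathrm{Im}\,y|<r\}$, and let $|\cdot|_r$ be the supremum norm on $A^r$. The space $\mathrm{Diff}_r(\mathbb T^2)$ consists of those $F\in\mathrm{Diff}(\mathbb T^2)$ for which $F-\mathrm{Id}$ is holomorphic and bounded on $A^r$. It carries the distance $|F-G|_r$. A subset of $\mathrm{Diff}(\mathbb T^2)$ is open if its intersection with each $\mathrm{Diff}_r(\mathbb T^2)$ is open. We use only that convergence in one norm $|\cdot|_r$ implies convergence in $\mathrm{Diff}(\mathbb T^2)$.

As in [S], we also treat a fixed width $r$. Let $\mathcal A_\alpha^r$ consist of the maps $F=T^{-1}\circ R_\alpha\circ T$ in $\mathcal A_\alpha\cap\mathrm{Diff}_r(\mathbb T^2)$ for which the area-preserving conjugacy $T$ maps $A^r$ holomorphically into some $A^\rho$, and $T^{-1}$ is holomorphic near $\overline{R_\alpha\circ T(A^r)}$. The latter set is compact modulo $\mathbb Z^2$. Each element of $\mathcal A_\alpha$ belongs to $\mathcal A^r_\alpha$ for small $r$. The closure $\overline{\mathcal A_\alpha^r}$ is taken in $\mathrm{Diff}_r(\mathbb T^2)$.

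**1.2. Skew products.** Write $e(t)=e^{2\pi it}$. For an analytic function $\varphi:\mathbb T\to\mathbb R$ with Fourier coefficients $\hat\varphi(n)$, set
$$G_{\alpha,\varphi}(x,y)=(x+\alpha,\ y+\varphi(x)).$$
This map preserves area. We call $\varphi$ *entire* if it extends holomorphically to $\mathbb C$.

Let $\alpha$ be irrational, and let $P$ be a real trigonometric polynomial of mean zero. Then $P(x)=h(x+\alpha)-h(x)$ for the real trigonometric polynomial $h(x)=\sum_{n\ne0}\hat P(n)e(nx)/(e(n\alpha)-1)$. The shear $\Phi(x,y)=(x,y-h(x))$ preserves area, is a biholomorphism of $\mathbb C^2$, and satisfies
$$G_{\alpha,\psi+P}=\Phi^{-1}\circ G_{\alpha,\psi}\circ\Phi\qquad\text{for every }\psi. \tag{1.1}$$

**1.3. Plan of the paper.** In Section 2 we prove the central statement.

**Theorem 1.1.** *Let $\varphi:\mathbb T\to\mathbb R$ be analytic and not a trigonometric polynomial. Then $G_{\alpha,\varphi}$ is uniquely ergodic for a generic set of irrational $\alpha$.*

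Section 3 supplies the example for Theorem B.

**Theorem 1.2.** *Let $\alpha$ be irrational, with $\operatorname{dist}(q\alpha,\mathbb Z)<1/q!$ for infinitely many $q\in\mathbb N$. Then $G_{\alpha,\varphi}$ is minimal and non-ergodic for some entire $\varphi$ of mean zero.*

In Section 4 we pass from one example to a dense set and deduce Theorems A and B.

## 2. Unique ergodicity

Fix $\varphi$ as in Theorem 1.1, and write $G_\alpha=G_{\alpha,\varphi}$. For a character $f(x,y)=e(kx+ly)$ with $l\ne0$, define
$$B_N(\alpha,x)=\Big|\frac1N\sum_{j=0}^{N-1}f\big(G_\alpha^j(x,y)\big)\Big|,\qquad b_f(\alpha)=\inf_{N\ge1}\int_0^1B_N(\alpha,x)\,dx .$$
The variable $y$ enters the sum only through the common factor $e(ly)$, so $B_N$ does not depend on $y$. It is continuous in $(\alpha,x)$ and bounded by $1$.

**Lemma 2.1.** *If $q\ge1$ and $\hat\varphi(q)\ne0$, then $b_f(p/q)=0$ for every $p\in\mathbb Z$.*

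*Proof.* For $\alpha=p/q$ we have, on the torus,
$$G_\alpha^q(x,y)=(x,y+\psi(x)),\qquad \psi(x)=\sum_{j=0}^{q-1}\varphi(x+jp/q).$$
Since $\hat\psi(q)=q\hat\varphi(q)\ne0$, the analytic function $\psi$ is not constant, and so takes each value finitely many times on $\mathbb T$. Hence $\psi(x)$ is irrational for all but countably many $x$. For these $x$, the identity $f(G_\alpha^{mq+j}(x,y))=e(ml\psi(x))\,f(G_\alpha^j(x,y))$ gives
$$B_{Mq}(\alpha,x)=B_q(\alpha,x)\,\Big|\frac1M\sum_{m=0}^{M-1}e(ml\psi(x))\Big|\longrightarrow0\qquad(M\to\infty).$$
The lemma follows by bounded convergence. □

*Proof of Theorem 1.1.* The set
$$\{b_f=0\}=\bigcap_{n\ge1}\bigcup_{N\ge1}\Big\{\alpha:\int_0^1B_N(\alpha,x)\,dx<\frac1n\Big\}$$
is a $G_\delta$. It is dense by Lemma 2.1, because $\hat\varphi(q)\neq0$ for arbitrarily large $q$. By Baire's theorem, the set $\Omega$ of irrational numbers at which all the countably many functions $b_f$ vanish is generic.

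Let $\alpha\in\Omega$, and let $\mu$ be a $G_\alpha$-invariant probability measure. Its projection to the $x$-circle is invariant under an irrational rotation, and is therefore Lebesgue measure. For $f=e(kx+ly)$ with $l\ne0$, invariance of $\mu$ gives, for every $N$,
$$\Big|\int f\,d\mu\Big|=\Big|\int\frac1N\sum_{j=0}^{N-1}f\circ G_\alpha^j\,d\mu\Big|\le\int B_N(\alpha,x)\,d\mu(x,y)=\int_0^1B_N(\alpha,x)\,dx .$$
Taking the infimum over $N$, we get $\int f\,d\mu=0$. The Fourier coefficients of $\mu$ with $l=0$ are those of its projection. Thus $\mu$ has the same Fourier coefficients as Lebesgue measure on $\mathbb T^2$, and the two measures coincide. □

## 3. A minimal non-ergodic skew product

*Proof of Theorem 1.2.* Choose $q_1<q_2<\cdots$ with $\operatorname{dist}(q_n\alpha,\mathbb Z)<1/q_n!$, and set
$$\varphi(x)=\sum_{n\ge1}\frac{\cos2\pi q_nx-\cos2\pi q_n(x+\alpha)}{n}.$$
For $|\mathrm{Im}\,x|\le r$, the $n$-th term has modulus at most $2\pi e^{2\pi q_nr}/q_n!$. Hence $\varphi$ is entire and has mean zero. Write $G=G_{\alpha,\varphi}$.

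**Non-ergodicity.** The series $g(x)=\sum n^{-1}\cos2\pi q_nx$ converges in $L^2$, and $\varphi(x)=g(x)-g(x+\alpha)$ almost everywhere. So $e(y+g(x))$ is a non-constant $G$-invariant element of $L^2(\mathbb T^2)$.

**Minimality.** First, the sums
$$\sum_{j=0}^{m-1}\varphi(j\alpha)=\sum_{n\ge1}\frac{1-\cos2\pi q_nm\alpha}{n},\qquad m\ge1, \tag{3.1}$$
are unbounded. Indeed, the terms on the right are non-negative, the points $m\alpha$ are dense in $\mathbb T$, and the continuous function $\sum_{n\le N}n^{-1}(1-\cos2\pi q_nx)$ has mean $\sum_{n\le N}1/n$.

Suppose that $G$ has a minimal set $K\ne\mathbb T^2$. It projects onto the $x$-circle. Vertical translations commute with $G$, so each set $K+(0,t)$ is minimal, and either equals $K$ or is disjoint from it. Consequently, every vertical fibre of $K$ is a coset of the closed subgroup $H=\{t\in\mathbb T:K+(0,t)=K\}$. Since $K\neq\mathbb T^2$, this subgroup is finite, say of order $l$.

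The compact set $\{(x,ly):(x,y)\in K\}$ is then the graph of a continuous map $u:\mathbb T\to\mathbb T$, and $u(x+\alpha)=u(x)+l\varphi(x)$ modulo $1$. Lift $u$ to $sx+h(x)$, with $s\in\mathbb Z$ and $h$ continuous and 1-periodic. The function
$$s\alpha+h(x+\alpha)-h(x)-l\varphi(x)$$
is continuous and integer-valued, hence constant. Its mean is $s\alpha$, so $s=0$ and the constant is zero. The sums (3.1) therefore equal $(h(m\alpha)-h(0))/l$ and are bounded, a contradiction. Thus $G$ is minimal. □

## 4. Density and genericity

**Lemma 4.1.** *Let $\alpha$ be irrational, and let $\varphi$ be entire and of mean zero. Then $\overline{\mathcal A_\alpha}$, as well as each $\overline{\mathcal A_\alpha^r}$, has a dense subset consisting of conjugates of $G_{\alpha,\varphi}$ by analytic area-preserving diffeomorphisms.*

*Proof.* Take $F=T^{-1}\circ R_\alpha\circ T\in\mathcal A^r_\alpha$, with $T(A^r)\subset A^\rho$. By compactness, there are $\delta,C>0$ such that $T^{-1}$ is holomorphic, with derivative bounded by $C$, on the $2\delta$-neighborhood of $R_\alpha\circ T(A^r)$. For entire $\psi$ with $|\psi|_\rho<\delta$, put
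$$F_\psi=T^{-1}\circ G_{\alpha,\psi}\circ T .$$
These maps are holomorphic on $A^r$, and
$$F_0=F,\qquad |F_\psi-F_{\tilde\psi}|_r\le C|\psi-\tilde\psi|_\rho. \tag{4.1}$$

If such a $\psi$ is a trigonometric polynomial of mean zero, then (1.1) gives $F_\psi=(\Phi\circ T)^{-1}\circ R_\alpha\circ(\Phi\circ T)$. Moreover, $T^{-1}\circ\Phi^{-1}$ is holomorphic near
$$\overline{R_\alpha\circ\Phi\circ T(A^r)}=\Phi\big(\overline{G_{\alpha,\psi}\circ T(A^r)}\big),$$
so $F_\psi\in\mathcal A_\alpha^r$.

Let $\varphi_n$ be the partial sums of the Fourier series of $\varphi$. Since $\varphi$ is entire, $|\varphi-\varphi_n|_\rho\to0$. By (4.1),
$$F_{\varphi-\varphi_m}=\lim_{n\to\infty}F_{\varphi_n-\varphi_m}\in\overline{\mathcal A_\alpha^r}\quad\text{for large }m,\qquad\text{and}\qquad\lim_{m\to\infty}F_{\varphi-\varphi_m}=F .$$
By (1.1) with $P=\varphi_m$, each $F_{\varphi-\varphi_m}$ is a conjugate of $G_{\alpha,\varphi}$ of the required kind. Since $F\in\mathcal A^r_\alpha$ was arbitrary, this proves density in $\overline{\mathcal A_\alpha^r}$. Both limits also hold in the inductive limit topology, and $\mathcal A_\alpha=\bigcup_r\mathcal A_\alpha^r$. Density in $\overline{\mathcal A_\alpha}$ follows. □

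*Proof of Theorem A.* The function $\varphi(x)=\sum_{n\ge1}\cos(2\pi nx)/n!$ is entire, has mean zero, and is not a trigonometric polynomial. Since conjugation preserves unique ergodicity, Theorem 1.1 and Lemma 4.1 give the result. □

*Proof of Theorem B.* The set $\bigcap_n\bigcup_{q\ge n}\{\alpha:\operatorname{dist}(q\alpha,\mathbb Z)<1/q!\}$ is a $G_\delta$ containing $\mathbb Q$, so its irrational elements form a generic set. Apply Theorem 1.2 and Lemma 4.1, noting that area-preserving conjugation preserves minimality and non-ergodicity. □

We end by checking that the refinements of Theorem A given in [S] also follow.

*Remark 4.1.* The examples are not topologically conjugate to $R_\alpha$, which has many invariant measures. Also, the shears $\Phi$ are homotopic to the identity. The proofs are therefore unchanged if the conjugacies defining $\mathcal A_\alpha$ are required to be homotopic to the identity.

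*Remark 4.2.* Theorem A holds for every irrational $\alpha$ that is sufficiently well approximated by rationals. For our choice of $\varphi$, Lemma 2.1 applies to all $q$. We can thus write $\bigcap_f\{b_f=0\}=\bigcap_nU_n$, where $U_1\supset U_2\supset\cdots$ are open, 1-periodic and contain $\mathbb Q$. Choose $\eta(q)>0$ so that $U_q$ contains the $\eta(q)$-neighborhood of $\frac1q\mathbb Z$. Then $\Omega$ contains every irrational $\alpha$ with $\operatorname{dist}(\alpha,\frac1q\mathbb Z)<\eta(q)$ for infinitely many $q$.

*Remark 4.3.* For $\alpha\in\Omega$ and any $r>0$, unique ergodicity is generic in $\overline{\mathcal A^r_\alpha}$. Density is given by Lemma 4.1. An area-preserving homeomorphism $F$ is uniquely ergodic if and only if $\inf_N\sup_{\mathbb T^2}\big|\frac1N\sum_{j<N}f\circ F^j\big|=0$ for every non-constant character $f$. As in [FH], this is a $G_\delta$ condition on $F$.
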